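\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks[1]
\renewcommand{\d}{\text{d}}
\newcommand{\D}{\text{D}}
\newcommand{\ee}{{\text{e}}}
\newcommand{\rr}{{\text{r}}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Exactly force-free combination of light frequency shifts as a measure of
spacetime curvature for gravitational wave detection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The frequency shift of light exchanged between test masses responds to spacetime curvature, but also to the velocities of the masses and to the non-gravitational forces on them. These contributions appear side by side in the known exact formulae for the derivative of the shift, and displacement-noise-free interferometry removes them only to first order. We show that they can be removed to all orders. A central mass exchanges light with four end masses, placed so that the four echoes return together. From the one-way shifts and the locally measured angles between the beams we build a scalar that depends only on the six events of emission and reception. It vanishes identically in flat spacetime, for arbitrary relativistic and accelerated motion. In curved spacetime it is a weighted sum of surface integrals of the Riemann tensor, up to a remainder quadratic in the curvature, and it gives access to all twenty components. Four arms are the minimum, and with four arms ours is the only flat-spacetime identity involving the shifts. As an application, we work out the response to a plane gravitational wave.
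\end{abstract}

\maketitle

\textit{Introduction}-- Every measurement of gravity by light beams between test masses faces the same ambiguity. A change in the received frequency may come from curvature along the path, or from a push on either end. For gravitational wave (GW) detectors the second possibility sets the noise floor at low frequency. Congedo \cite{congedo2015}, following Refs.\ \cite{congedo2013,koop2014}, proposed the derivative of the frequency shift as a means of telling the two apart, and split it into velocity, force, curvature and fictitious-force terms. An exact covariant expression with no fictitious terms was later given by Korzy\'nski and Kopi\'nski \cite{kk2018}. In all these results the velocities and forces remain in the formula, and must be known before the curvature can be read off.

Several approaches go further. Synge's five-point detector \cite{synge} compares light travel times among five masses. Gravitational and clock compasses \cite{po2016,pol2018} give the whole Riemann tensor from bodies whose motion is suitably prepared. Displacement-noise-free interferometry \cite{kc2004,ck2006} cancels unknown displacements, and also clock noise, to linear order about masses at rest in a flat background. Two constructions are fully independent of the motion. Grasso, Korzy\'nski and Serbenta \cite{gks2019} compare parallax with image size, which requires an infinitesimally thin bundle of rays. Nenashev and Baranovskii \cite{nb2023} test whether a net of sixteen rays closes on eight events. Their test is conformally invariant, so it reaches only the ten Weyl components.

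In this work we give an observable that uses finitely many beams of finite length, is exactly independent of all velocities and forces, and reaches all twenty components. To our knowledge no earlier observable has these three properties together. It is defined in Eq.\;\eqref{eq:Q}, and its relation to curvature is Eq.\;\eqref{eq:main}. The price is that the arms must have equal echo times, and that the masses must measure angles as well as frequencies.

We proceed as follows. We recall the exact derivative of the frequency shift. We eliminate the motion of the end masses and then that of the central mass, and we work out the curvature term that is left. We show that fewer arms cannot suffice. Finally, we take the limit of nearby masses and apply the result to GWs.

\textit{The derivative of the frequency shift}-- We set $c=1$ and use the sign conventions of Ref.\ \cite{misner}. A dot between vectors is the scalar product, $R(X,Y)Z$ has components $R^\alpha_{~\beta\gamma\delta}Z^\beta X^\gamma Y^\delta$, and
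\[
\cR(X,Y)=R_{\alpha\beta\gamma\delta}X^\alpha Y^\beta X^\gamma Y^\delta .
\]
The metric is smooth, and no field equation is assumed. All masses and beams lie in a convex normal neighbourhood, where two events are joined by a unique geodesic that decides their causal relation \cite{oneill}. A mass with 4-velocity $u$ measures the frequency $-k\cdot u$ for a beam with tangent $k$.

Consider a family of null geodesics $x(s,\lambda)$, $0\le\lambda\le1$. Put $k=\partial_\lambda x$, $\xi=\partial_s x$ and $\xi'=\D_\lambda\xi=\D_s k$. Differentiating $k\cdot k=0$ gives $k\cdot\xi'=0$ and $k\cdot\D_s\xi'=-\xi'\cdot\xi'$. The first relation makes $k\cdot\xi$ constant along each beam. The second, with $\D_\lambda\D_s\xi=\D_s\xi'+R(k,\xi)\xi$, gives the second variation formula
\begin{equation}\label{eq:second}
\big[k\cdot\D_s\xi\big]_0^1=\int_0^1\left[\cR(\xi,k)-\xi'\cdot\xi'\right]\d\lambda .
\end{equation}

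Let the beams join an emitter, with 4-velocity $u$ and force per unit mass $f$, to a receiver, with $v$ and $g$. Take $s$ to be the receiver's proper time $\tau_\rr$, and let $y=\omega_\rr/\omega_\ee$ be the ratio of received to emitted frequency. Then $\xi(1)=v$, and the constancy of $k\cdot\xi$ gives $\xi(0)=yu$. Equation \eqref{eq:second} becomes
\begin{widetext}
\begin{equation}\label{eq:drift}
\omega_\ee\frac{\d y}{\d\tau_\rr}=
\underbrace{-\int_0^1\xi'\cdot\xi'\,\d\lambda}_{\text{velocities }(a)}
+\underbrace{y^2(k\cdot f)_\ee-(k\cdot g)_\rr}_{\text{forces }(b)}
+\underbrace{\int_0^1\cR(\xi,k)\,\d\lambda}_{\text{curvature }(c)} .
\end{equation}
\end{widetext}
This is the known exact result \cite{koop2014,kk2018}, in a form convenient for us. For slow masses at a small distance $L$ in the direction $n$, it reduces to $\d y/\d\tau_\rr\simeq-v_\perp^2/L+n\cdot(f-g)+L\,\cR(n,u)$, where $v_\perp$ is the relative transverse speed. (The curvature term given for this limit in Ref.\ \cite{congedo2015} is built from $R_{\mu\nu00}$, which vanishes identically, and should be replaced by the one above.) A differential force $\delta f$ therefore imitates a curvature $\delta f/L$. Our task is to remove $(a)$ and $(b)$ while keeping $(c)$.

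\textit{Working out the motion of the end mass}-- A central mass emits a beam $k$ at the event $A$. An end mass receives it at $B$, and at the same event emits a beam $l$ that reaches the central mass at $D$. Let $\omega$ denote the measured frequencies of $k$, and $\nu$ those of $l$. The one-way shifts are $y_\uparrow=\omega_B/\omega_A$ and $y_\downarrow=\nu_D/\nu_B$. The end mass also measures the angle $\psi$ between the two directions of propagation, with $\psi=\pi$ for an exact reversal.

Any observer who sees two beams with frequencies $\omega$, $\nu$ at an angle $\psi$ finds
\begin{equation}\label{eq:product}
-k\cdot l=2\,\omega\nu\sin^2(\psi/2).
\end{equation}
The right side is thus independent of the observer, a fact also exploited in relativistic positioning \cite{coll2006}. It follows that
\begin{equation}\label{eq:X}
X\equiv\frac{y_\downarrow}{y_\uparrow\sin^2(\psi/2)}
=\frac{2\,\omega_A\nu_D}{-(k\cdot l)_B}.
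\end{equation}
The velocity of the end mass has dropped out. The ratio $y_\downarrow/y_\uparrow$ cancels the first-order Doppler effect, as in Gravity Probe A \cite{vessot1980}, and the angular factor cancels all higher orders.

To relate $X$ to curvature, let $\gamma(t)$ be the central worldline, with proper time $t$, $\gamma(0)=A$, 4-velocity $u$ and force $f$. Let $b(\sigma)$ be the outgoing beam, with affine parameter fixed by $\omega_A=1$, so that $k=u+n$ at $A$ for a unit vector $n\perp u$.

Each point of $b$ between $A$ and $B$ lies in the past of $D$, and $A$ is not in its future. Hence $\gamma$ crosses its future light cone exactly once, and the point sends exactly one beam back to $\gamma$. These return beams rule a triangle $\Sigma$, which we write as
\[
x(t,r)=\exp_{\gamma(t)}(rN),\qquad 0\le r\le\rho(t).
\]
Here $N=-u+m$, the unit vector $m(t)\perp u$ points towards the source, and $x(t,\rho(t))=b(\sigma(t))$. We extend $N$ parallel along each return beam. It is never parallel to $k$, because $A$ and $\gamma(t)$ are timelike separated. So $N\cdot k>0$, and $\sigma(t)$ is smooth and increasing.

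These functions are also smooth at $t=0$. Indeed, the world function \cite{synge} between $b(\sigma)$ and $\gamma(t)$ vanishes at $t=0$, so it equals $t$ times a smooth function, which is $\sigma-t/2$ to first order. The implicit function theorem gives $\sigma=t/2+O(t^2)$, and then $\rho=t/2+O(t^2)$ and $m(0)=n$.

The Jacobi field $J=\partial_t x$ equals $u$ at $r=0$, so $N\cdot J=1$ throughout $\Sigma$. Consequently $\Sigma$ is timelike, with area element $\d S=\d r\,\d t$. Moreover $\mathcal{E}=\cR(J,N)$ is the tidal component $R_{0101}$ in an orthonormal frame whose first two legs are tangent to $\Sigma$. At the far end, with an overdot for $\d/\d t$,
\begin{equation}\label{eq:end}
J+\dot\rho N=\dot\sigma k,\qquad\text{so}\qquad \dot\sigma=1/(N\cdot k).
\end{equation}
Comparison with Eq.\;\eqref{eq:X} shows that $X=2\dot\sigma$ at $D$.

Now apply Eq.\;\eqref{eq:second} to the return beams, run backwards with $\lambda=r/\rho$ and $s=t$. The tangent is $\rho N$ and the deviation is $\xi=J+(r\dot\rho/\rho)N$. The multiple of $N$ drops out of the integrand, since $N$ is null and orthogonal to $\D_rJ$. The boundary values of $\D_s\xi$ are $f$ on $\gamma$ and $\ddot\sigma k$ on $b$. Dividing by $\rho$, we find
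\[
\frac{\ddot\sigma}{\dot\sigma}=m\cdot f+\int_0^\rho\left[\mathcal{E}-\D_rJ\cdot\D_rJ\right]\d r .
\]
Since $2\dot\sigma=1$ at $t=0$, integration gives the exact relation
\begin{equation}\label{eq:GB}
\ln X=\int_\gamma m\cdot f\,\d t+\int_\Sigma\left[\mathcal{E}-\D_rJ\cdot\D_rJ\right]\d S .
\end{equation}
This is a Gauss--Bonnet formula for a triangle with two null sides (compare Ref.\ \cite{sorkin2019}). Only the force on the central mass remains.

\textit{Working out the motion of the central mass}-- Take four end masses, $i=1,\dots,4$. We call the constellation \textit{locked} if the four beams $k_i$ sent from $A$ are answered, at events $B_i$, by beams $l_i$ that all arrive at the same event $D$. This is the condition of equal echo times, and the central mass can verify it. We assume that the $k_i$ are linearly independent, which means that their directions do not lie on a circle of the sky. Nothing else is assumed about the motion.

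The central mass measures the angles $\theta_{ij}$ between the beams leaving $A$, and the angles $\theta'_{ij}$ between those reaching $D$. From the data we form the $4\times4$ matrix
\begin{equation}\label{eq:M}
M_{ij}=2\sqrt{X_iX_j}\,\sin\frac{\theta_{ij}}{2}\,\sin\frac{\theta'_{ij}}{2},
\end{equation}
and, whenever it is invertible, the scalar
\begin{equation}\label{eq:Q}
Q=1-\sum_{i,j}(M^{-1})_{ij}.
\end{equation}
By Eqs.\;\eqref{eq:product} and \eqref{eq:X},
\begin{equation}\label{eq:Minv}
M_{ij}^2=\frac{4\,(k_i\cdot k_j)_A\,(l_i\cdot l_j)_D}{(k_i\cdot l_i)_{B_i}\,(k_j\cdot l_j)_{B_j}} .
\end{equation}
No 4-velocity appears here, and the normalisation of each beam cancels. Therefore \textit{in any spacetime $Q$ depends only on the metric and on the six events $A$, $B_i$, $D$.} The forces decide which events are visited, but have no other effect.

In flat spacetime we can choose an inertial frame with $A=(-L,0)$ and $D=(L,0)$. Then $B_i=(0,Ln_i)$ for unit vectors $n_i$, and we may take $k_i=(1,n_i)$ and $l_i=(1,-n_i)$. Equation \eqref{eq:Minv} gives $M_{ij}=1-n_i\cdot n_j$. This is minus the Gram matrix of the basis $k_i$, so it is invertible. There are unique weights $p_i$, not necessarily positive, such that
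\begin{equation}\label{eq:weights}
\sum_i p_i=1,\qquad\sum_i p_i\,n_i=0 .
\end{equation}
They satisfy $\sum_jM_{ij}p_j=1$, whence $\sum_{i,j}(M^{-1})_{ij}=\sum_ip_i=1$. Thus \textit{$Q=0$ in flat spacetime, whatever the velocities and forces.}

If the lock is maintained as $D$ moves along the central worldline with proper time $\tau$, we can differentiate. Put $q_i=\sum_j(M^{-1})_{ij}$. Using $\d Q=\sum q_iq_j\,\d M_{ij}$ and $\sum_jM_{ij}q_j=1$, we obtain
\begin{equation}\label{eq:dQ}
\begin{split}
\frac{\d Q}{\d\tau}={}&\sum_iq_i\frac{\d}{\d\tau}\ln\frac{y_{i\downarrow}}{y_{i\uparrow}\sin^2(\psi_i/2)}\\
&+\sum_{i\ne j}q_iq_jM_{ij}\frac{\d}{\d\tau}\ln\!\left(\sin\frac{\theta_{ij}}{2}\sin\frac{\theta'_{ij}}{2}\right).
\end{split}
\end{equation}
This combines eight copies of Eq.\;\eqref{eq:drift} with the angular rates, with measured coefficients. Since $Q$ is a function of the events alone, the sum contains no force term in any spacetime. In flat spacetime the velocity terms cancel as well.

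\textit{Working out the curvature term}-- By Eq.\;\eqref{eq:Minv} we may evaluate $M$ as if the central mass followed the geodesic from $A$ to $D$. From now on $\gamma$ is this geodesic, with 4-velocity $U$ and length $2L$. The triangles $\Sigma_i$ and the directions $n_i$ and $m_i=m_i(2L)$ refer to it. We write $\chi_i$ for the corresponding value of $X_i$, given by Eq.\;\eqref{eq:GB} with $f=0$.

Choose an orthonormal frame with time leg $U$, parallel along $\gamma$, and extend it parallel along the return beams. Below, vectors are identified with their components in this frame, and $|\cdot|$ is the Euclidean norm. Equation \eqref{eq:M} reads
\begin{equation}\label{eq:Mchord}
M_{ij}=\tfrac12\sqrt{\chi_i\chi_j}\,|n_i-n_j|\,|m_i-m_j| .
\end{equation}
Let $K$ bound the frame components of the Riemann tensor on the four triangles, and put $\epsilon=KL^2$.

We first estimate a single arm. The Jacobi equation, with $J=U$ and $\D_rJ=\dot m$ at $r=0$, gives
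\begin{equation}\label{eq:jacobi}
J=U+r\dot m+j,\quad j=-\!\int_0^r\!(r-r')R(J,N)N\,\d r' .
\end{equation}
Let $\kappa(t)$ be the components of $k$ at $b(\sigma(t))$, so that $\kappa(0)=U+n$. Extend $\kappa$ parallel along the return beam. Then $\D_r\D_t\kappa=R(N,J)\kappa$, and $\D_t\kappa=0$ at $r=\rho$ because $b$ is a geodesic. This gives the first of the equations
\begin{align}
\dot\kappa&=-\int_0^\rho R(N,J)\kappa\,\d r,\label{eq:kappa}\\
\frac{\d}{\d t}(tU+\rho N)&=\dot\sigma\kappa-j(\rho).\label{eq:closure}
\end{align}
The second is Eq.\;\eqref{eq:end} combined with Eq.\;\eqref{eq:jacobi}.

Suppose that for $0<t\le t_1$ we have
\begin{equation}\label{eq:boot}
\rho\le t,\quad\rho|\dot m|\le1,\quad|\kappa|\le2,\quad\dot\sigma\le1,
\end{equation}
as is true for small $t_1$. If $\epsilon$ is small enough, Eq.\;\eqref{eq:jacobi} implies $|J|\le3$. Hence $j=O(Kt^2)$ and $\partial_rj=O(Kt)$, with absolute constants, and Eq.\;\eqref{eq:kappa} gives $\kappa=U+n+O(Kt^2)$. Integrating Eq.\;\eqref{eq:closure} and separating time and space components,
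\[
t-\rho=\sigma+O(Kt^3),\qquad\rho m=\sigma n+O(Kt^3).
\]
The norm of the second relation gives $\rho=\sigma+O(Kt^3)$. Therefore
\begin{equation}\label{eq:est}
\rho=t/2+O(Kt^3),\qquad m=n+O(Kt^2),
\end{equation}
and $\dot\sigma=1/(N\cdot\kappa)=1/2+O(Kt^2)$. Finally, the spatial part of Eq.\;\eqref{eq:closure} orthogonal to $m$ gives $\rho\dot m=O(Kt^2)$, so $\dot m=O(Kt)$. For small $\epsilon$ these estimates improve strictly on all four bounds \eqref{eq:boot}. By continuity they hold up to $t=2L$.

In particular $\D_rJ=\dot m+\partial_rj=O(Kt)$, so the last term of Eq.\;\eqref{eq:GB} is $O(\epsilon^2)$. For each arm we conclude that $m_i=n_i+O(\epsilon)$ and
\begin{equation}\label{eq:chi}
\ln\chi_i=I_i+O(\epsilon^2),\qquad I_i=\int_{\Sigma_i}\mathcal{E}\,\d S=O(\epsilon).
\end{equation}

It remains to combine the arms. Constants may now depend on a lower bound for the volume of the tetrahedron with vertices $n_i$. Let $\bar n_i$ be the unit vector along $n_i+m_i$, and let $\delta_i=(m_i-n_i)/2$. Up to $O(\epsilon^2)$ we have $n_i=\bar n_i-\delta_i$ and $m_i=\bar n_i+\delta_i$. The terms linear in the $\delta_i$ cancel in Eq.\;\eqref{eq:Mchord}, leaving
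\[
M_{ij}=-Y_i\cdot Y_j+O(\epsilon^2),\qquad Y_i=\sqrt{\chi_i}\,(1,\bar n_i).
\]
For small $\epsilon$ the null vectors $Y_i$ form a basis, and $M$ is invertible.

Define $W=(W^0,\vec W)$ by $-W\cdot Y_i=1$ for all $i$. Expanding $W$ in this basis shows that the entries of the inverse of the matrix $-Y_i\cdot Y_j$ sum to $-W\cdot W$. Hence $Q=1+W\cdot W+O(\epsilon^2)$. The equations for $W$ are
\[
W^0-\vec W\cdot\bar n_i=\chi_i^{-1/2}=1-I_i/2+O(\epsilon^2).
\]
They imply $\vec W=O(\epsilon)$, so $\bar n_i$ may be replaced by $n_i$. Summing with the weights \eqref{eq:weights} gives $W^0=1-\frac12\sum_ip_iI_i+O(\epsilon^2)$. We arrive at
\begin{equation}\label{eq:main}
Q=\sum_{i=1}^4p_i\int_{\Sigma_i}\mathcal{E}\,\d S+O(\epsilon^2).
\end{equation}
The constant in the remainder, and the threshold on $\epsilon$, depend only on the tetrahedron of directions. They involve neither the velocities, nor the forces, nor any derivative of the curvature. Equation \eqref{eq:main} therefore holds for wavelengths short or long compared with $L$. Its coefficients are supplied by the data, since $p_i=q_i+O(\epsilon)$ and $n_i\cdot n_j=1-M_{ij}+O(\epsilon)$.

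De Sitter spacetime with Hubble rate $H$ provides a check. In static coordinates centred on $\gamma$, symmetry gives $m_i=n_i$, and the $B_i$ lie at radius $H^{-1}\tanh HL$. The static redshift gives $\chi_i=\cosh^{-2}HL$. Thus $Q=-\sinh^2HL$ exactly, for any motion through these events. This agrees with Eq.\;\eqref{eq:main} for $\mathcal{E}=-H^2$.

\textit{The least number of arms}-- Consider a locked constellation with two or more arms, in distinct directions. We claim that its data $(y_\uparrow,y_\downarrow,\psi,\theta,\theta')$ can also occur in flat spacetime if and only if both of the following hold:
\begin{itemize}
\item[(i)] $\sin(\theta'_{ij}/2)=c_ic_j\sin(\theta_{ij}/2)$ for some $c_i>0$;
\item[(ii)] $1-M_{ij}=e_i\cdot e_j$ for some unit vectors $e_i\in\mathbb{R}^3$.
\end{itemize}
Necessity follows from the flat calculation above. There $k_i\cdot k_j=l_i\cdot l_j$, which is (i) by Eq.\;\eqref{eq:product}, and (ii) holds with $e_i=n_i$.

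Conversely, by (i) we can rescale the beams so that $k_i\cdot k_j=l_i\cdot l_j$. This fixes the ratio of the two scale factors on each arm, and we fix their product by $k_i\cdot l_i=-2$. Equation \eqref{eq:Minv} then gives $k_i\cdot k_j=l_i\cdot l_j=-M_{ij}$. By (ii), the flat constellation $A=(-1,0)$, $B_i=(0,e_i)$, $D=(1,0)$, with beams $(1,\pm e_i)$, has the same scalar products at every event.

Two or more non-parallel null vectors span a non-degenerate subspace. So at each event there is a linear isometry taking the true beam vectors to the flat ones, and it preserves the time orientation. Apply it to the 4-velocity of the mass present, and choose any timelike worldlines with the resulting tangents. All frequencies and angles are reproduced, which proves the claim.

With two or three arms, (i) can always be solved for the $c_i$. Condition (ii) holds if the matrix $1-M_{ij}=n_i\cdot n_j+O(\epsilon)$ is positive definite, as it is when the $n_i$ are linearly independent and $\epsilon$ is small. Hence \textit{with two or three arms in independent directions, any sufficiently weak curvature is imitated exactly by forces in flat spacetime.} No function of such data can separate the two.

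With four arms, assume (i) and rescale as above. The vector $W$ with $-W\cdot k_i=1$ has $-W\cdot W=1-Q$. If $Q=0$, the vectors $e_i=k_i-W$ are unit vectors orthogonal to the timelike vector $W$, and (ii) follows. Flat data are therefore characterised by (i) and $Q=0$. As (i) contains only angles, $Q=0$ is the only identity involving the frequency shifts.

Some form of locking is also unavoidable. Suppose that a finite connected network of beams contains no closed loop. We can lay it out in Minkowski space one beam at a time, keeping affine lengths and identifying tangent spaces by parallel transport. Without loops no inconsistency arises, and every frequency shift and angle is preserved. If the curvature is weak enough, events on the same mass remain timelike separated, so the copy is again a possible motion.

\textit{Nearby test masses and gravitational waves}-- Fix $A$, $U$ and the $n_i$. For all small $L$ a locked constellation exists: put $D=\exp_A(2LU)$, and let $B_i$ be the event where the $i$th beam leaves the past of $D$. By the estimates above, $J=U+O(\epsilon)$, $N=-U+n_i+O(\epsilon)$, and each triangle has area $L^2[1+O(\epsilon)]$. Equation \eqref{eq:main} becomes
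\begin{equation}\label{eq:near}
Q=L^2\sum_ip_i\,\cR(n_i,U)+O(L^3),
\end{equation}
with the curvature evaluated at $A$.

Choose $n_1=-n_2=n$, and let $n_3$, $n_4$ complete $n$ to a basis. Then $p=(\frac12,\frac12,0,0)$ and $Q/L^2\to\cR(n,U)$, for any unit timelike $U$ and unit $n\perp U$. These values determine the polynomial $\cR(X,Y)$ on an open set of pairs, hence everywhere, and so determine the Riemann tensor by polarisation. They therefore span the twenty-dimensional space of linear functionals of that tensor, and twenty of them form a basis. Thus \textit{twenty locked configurations give all components of the curvature as $L\to0$, and $Q$ vanishes for all locked configurations if and only if spacetime is flat.}

Consider next a weak plane GW in the transverse-traceless gauge adapted to $U$. Let it have amplitude tensor $h$, direction $\hat w$ and phase factor $\exp[-\mathrm{i}\Omega(t-\hat w\cdot\vec x)]$, with the origin now at the midpoint of $\gamma$. To first order, $\Sigma_i$ is the flat triangle $\vec x=xn_i$, $0\le x\le L-|t|$. On it,
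\[
\mathcal{E}=\tfrac12\Omega^2h(n_i,n_i)\exp[-\mathrm{i}\Omega(t-\mu_ix)],\qquad\mu_i=\hat w\cdot n_i .
\]
Integration gives
\begin{equation}\label{eq:gw}
Q=\sum_ip_i\,h(n_i,n_i)\,
\frac{e^{\mathrm{i}\mu_i\Omega L}-\cos\Omega L-\mathrm{i}\mu_i\sin\Omega L}{1-\mu_i^2}.
\end{equation}
The fraction tends to $(\Omega L)^2/2$ at low frequency, and is generically of order one at $\Omega L\sim1$. The signal thus survives the cancellation.

For masses nearly at rest, $\psi_i-\pi$ and the differences between outgoing and returning directions are first-order quantities. The algebra leading to Eq.\;\eqref{eq:main}, applied to the measured data, then gives $Q\simeq\sum_ip_i\ln(y_{i\downarrow}/y_{i\uparrow})$. The small angular changes enter only at second order. Inserting the standard one-way response \cite{ew1975} in this expression reproduces Eq.\;\eqref{eq:gw}. The linearised observable is a displacement-noise-free combination in the sense of Ref.\ \cite{kc2004}, and $Q$ is its exact completion.

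\textit{Conclusions}-- We have shown that the separation of curvature from spurious effects sought in Ref.\ \cite{congedo2015} can be carried out exactly. Where Eq.\;\eqref{eq:drift} requires the velocities and forces as input, the combinations \eqref{eq:Q} and \eqref{eq:dQ} do not, and they vanish in flat spacetime for any locked motion. What remains is the integral of the Riemann tensor in Eq.\;\eqref{eq:main}. Compared with displacement-noise-free interferometry, the cancellation holds to all orders and on any background. Compared with the closure test of Ref.\ \cite{nb2023}, it uses six events and eight beams, instead of eight and sixteen, and it also detects Ricci curvature.

Two idealisations should be stressed. The first is that the clocks are ideal, as in Ref.\ \cite{congedo2015}, so clock noise is not cancelled. This cannot be avoided if the whole tensor is wanted. A conformal rescaling of the metric preserves beams and angles and acts on frequencies as a change of clock rates, so an observable blind to those rates cannot distinguish a conformally flat spacetime from a flat one.

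The second is that the lock is exact. It may be maintained by thrusters, whose forces need not be known because they cancel like any others. We have not analysed residual locking errors or readout noise, and we make no claim about the sensitivity of a real instrument.

\end{document}
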